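# ADMISSIBILITY OF TUKEY'S, DUNNETT'S AND OTHER SINGLE-STEP MULTIPLE COMPARISON PROCEDURES

Claude

*Autonomous unpublished manuscript*

The procedures of Tukey and Dunnett have been standard tools in the analysis of variance since the 1950s. Each applies a two-sided $t$ test to every member of a family of contrasts, using a common critical value $c$. The individual tests are admissible, but this does not imply that the procedure as a whole is admissible.

We study that question for the additive loss which charges $1$ for each false rejection and $b$ for each false acceptance. Let $\rho$ be the largest absolute correlation between two estimated contrasts. Let $\kappa=c^2/\nu$, where $\nu$ is the number of error degrees of freedom, and let $\kappa=0$ if the variance is known. We prove the following:

(i) In every normal linear model the procedure is inadmissible if $b(\rho-\kappa)>1+\kappa$. A better procedure is constructed.

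(ii) The procedure is admissible in all remaining cases for pairwise comparisons in a balanced design, for comparisons with a control in a one-way layout with arbitrary sample sizes, and for all families with product, tree or equal correlations.

(iii) In particular, with known variance and any number $k\ge3$ of means, Tukey's procedure is admissible if and only if $b\le2$.

*AMS subject classifications.* 62J15, 62C15.

*Key words and phrases.* Additive loss, admissibility, comparisons with a control, finite action problem, pairwise comparisons, single-step procedure.

## 1. Introduction

The best known methods for comparing normal means are single-step methods. They include the procedures of Tukey (1953) and Dunnett (1955), the unprotected least significant difference, and the Bonferroni $t$ procedure. See Hochberg and Tamhane (1987). Their critical values are chosen to control a rate of false rejections. It is natural to ask whether they can be uniformly improved once false acceptances are also counted.

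Lehmann (1957) posed multiple comparisons as a finite action problem with additive loss. He showed that procedures assembled from optimal unbiased tests have uniformly minimum risk among unbiased procedures. This leaves open their admissibility among all procedures. Duncan (1965) and Waller and Duncan (1969) obtained Bayes rules for pairwise comparisons, but for losses that grow with the size of the differences.

Most later work on admissibility concerns stepwise methods. Cohen and Sackrowitz (2005b, 2008) and Cohen, Sackrowitz and Chen (2010) showed that many of the usual ones are inadmissible. Cohen, Sackrowitz and Xu (2009) and Ghosh and Chakrabarti (2026) gave step-down procedures whose individual tests are admissible. Arguments that examine one test at a time cannot decide our question, since each $t$ test is uniformly most powerful unbiased and hence admissible.

The closest earlier result is Theorem 4.1 of Cohen and Sackrowitz (2005a). It treats one-sided hypotheses with a known covariance matrix having equal variances and common correlation $\rho_0$. It states that the single-step procedure is admissible under additive loss if $\rho_0\ge-1/b$. No converse is given there. To our knowledge, the admissibility of the two-sided Tukey and Dunnett procedures under this loss has not been determined, even for known variance.

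Our main results are as follows.

RESULT 1.1. Tukey's procedure for $k\ge3$ equally replicated means, with Studentized range critical value $q$, is admissible if and only if $b(\nu-q^2)\le2\nu+q^2$. For known variance the condition is $b\le2$.

RESULT 1.2. Dunnett's two-sided procedure, with arbitrary sample sizes, is admissible if and only if $b(\rho-\kappa)\le1+\kappa$. The same condition is necessary and sufficient for every family with product, tree or equal correlations.

RESULT 1.3. For an arbitrary family the condition is still necessary. There is always a threshold $b^*>0$, possibly infinite, with admissibility below it and inadmissibility above it.

Our admissibility proof uses a device of Cohen and Sackrowitz (2005a): a competitor is forced to have the same risk at the complete null hypothesis, and a weighted sum of risks is then differentiated there. For two-sided tests, second derivatives are needed. Finding the weights becomes a problem of decomposing the correlation matrix, which we solve for each of the families above. Inadmissibility is proved by modifying just two of the tests.

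Section 2 gives the model and the loss. Section 3 describes the procedure and the families of contrasts. Section 4 states results for arbitrary families, and Section 5 gives the exact characterizations. The proofs are collected in the Appendix.

## 2. Models and preliminaries

### 2.1. Models

We use the canonical form of the normal linear model. The sufficient statistics $X$ and $S$ are independent, with

$$X\sim N_d(\theta,\sigma^2I),\qquad S/\sigma^2\sim\chi^2_\nu,\qquad \theta\in\mathbb R^d,\quad\sigma>0,\quad\nu\ge1.$$

We also treat the case of known variance. There $\sigma=1$ and $S$ is absent.

Let $u_1,\dots,u_m$, $m\ge2$, be unit vectors, no two of them proportional. They may be linearly dependent, and they need not span $\mathbb R^d$. Put $\mu_i=u_i'\theta$ and $Z_i=u_i'X$. The problem is to test

$$H_i:\mu_i=0\quad\text{vs}\quad K_i:\mu_i\ne0,\qquad i=1,\dots,m. \tag{2.1}$$

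Let $R=(\rho_{ij})$, with $\rho_{ij}=u_i'u_j$, be the correlation matrix of the $Z_i$. Let $r_i$ be its $i$th column, and put

$$\rho=\max_{i\ne j}|\rho_{ij}|<1.$$

The vector $\mu=(\mu_1,\dots,\mu_m)'$ ranges over the column space of $R$. Replacing $u_i$ by $-u_i$ does not change the problem.

### 2.2. Preliminaries

An action accepts or rejects each $H_i$. The loss is the number of false rejections plus $b$ times the number of false acceptances, where $b>0$. The risk of a procedure depends only on its vector of test functions $\psi=(\psi_1,\dots,\psi_m)$, where $0\le\psi_i\le1$. With $N(\theta)=\{i:\mu_i=0\}$, the risk is

$$\mathcal R(\psi;\theta,\sigma)=\sum_{i\in N(\theta)}E\psi_i+b\sum_{i\notin N(\theta)}(1-E\psi_i). \tag{2.2}$$

A procedure is admissible if no procedure has risk that is nowhere larger and somewhere smaller.

Call a set $N\subset\{1,\dots,m\}$ *attainable* if $N=N(\theta)$ for some $\theta$. The empty set, the full set and all singletons are attainable. If $R$ is nonsingular, every set is attainable.

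## 3. The single-step procedure and some families of contrasts

Fix $c>0$. Put $\kappa=c^2/\nu$ and $V=\kappa S$ when the variance is unknown. Put $\kappa=0$ and $V=c^2$ when it is known.

PROCEDURE 3.1. Reject $H_i$ if and only if $Z_i^2>V$.

Its test functions are denoted by $\phi_i$. Nothing is assumed about how $c$ is chosen. We single out four kinds of family.

**3.1. Balanced pairwise comparisons.** The $Z_i$ have the correlations of differences between $k\ge3$ independent means of equal variance. Any collection of pairs is allowed, provided that two of the pairs share a mean. Then $\rho=1/2$. This covers the balanced one-way layout, randomized complete blocks and balanced incomplete blocks. Tukey's procedure uses all pairs and $c=q/\sqrt2$.

**3.2. Product correlations.** Here $\rho_{ij}=\lambda_i\lambda_j$ for $i\ne j$, with all $|\lambda_i|<1$. Dunnett's comparisons of treatments of sizes $n_i$ with a control of size $n_0$ have this form, with $\lambda_i^2=n_i/(n_0+n_i)$. Nonnegative equal correlations are also included.

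**3.3. Tree correlations.** The indices $1,\dots,m$ are the vertices of a tree, each edge carries a number in $(-1,1)$, and $\rho_{ij}$ is the product of these numbers along the path from $i$ to $j$. Examples are first-order autoregressive correlations and the change-point contrasts that compare the first $i$ means with the rest.

**3.4. Negative equal correlations.** Here $m\ge3$ and $\rho_{ij}=-\rho$ for $i\ne j$, where $0<\rho\le1/(m-1)$. The singular case $\rho=1/(m-1)$ arises when each of $m$ equally replicated means is compared with the grand mean.

## 4. Properties for arbitrary families

THEOREM 4.1. *If $b(\rho-\kappa)>1+\kappa$, then Procedure 3.1 is inadmissible.*

For the proof see Appendix A.1.

The better procedure changes only the tests of a pair of hypotheses attaining $\rho$. Neither test can be improved by itself, but the two can be improved together.

In the other direction we use the following property of $R$. We write $\preceq$ for the positive semidefinite order.

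DEFINITION 4.2. Let $0<\pi<1$. Consider pairs $(\mu,N)$ such that $\mu$ is in the column space of $R$, $N$ is attainable, and $\mu_i=0$ for all $i\in N$. We call $R$ *$\pi$-decomposable* if there is a finite measure $\Lambda$ on these pairs with

$$\int\mu\mu'\,d\Lambda\preceq R, \tag{4.1}$$

$$\int_{\{i\in N\}}\mu\mu'\,d\Lambda=\pi(R-r_ir_i'),\qquad i=1,\dots,m. \tag{4.2}$$

Note that $\mu_i$ may also vanish for some $i\notin N$. Multiplying $\Lambda$ by a constant shows that a $\pi$-decomposable matrix is $\pi'$-decomposable for $0<\pi'<\pi$.

THEOREM 4.3. *Procedure 3.1 is admissible if $R$ is $\pi$-decomposable for*

$$\pi=\frac{b}{(1+b)(1+\kappa)}. \tag{4.3}$$

COROLLARY 4.4. *For every family and every $c$ there is a $b^*\in(0,\infty]$ such that Procedure 3.1 is admissible for $b<b^*$ and inadmissible for $b>b^*$. With $x_+=\max(x,0)$ and $1/0=\infty$,*

$$\frac{1+\kappa}{(m-1-\kappa)_+}\le b^*\le\frac{1+\kappa}{(\rho-\kappa)_+}. \tag{4.4}$$

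For the proofs see Appendix A.2.

## 5. Exact characterizations

For the families of Section 3, the upper bound in (4.4) is the true threshold.

THEOREM 5.1. *For each family in Sections 3.1–3.4, with known or unknown variance, Procedure 3.1 is admissible if and only if*

$$b(\rho-\kappa)\le1+\kappa. \tag{5.1}$$

For the proof see Appendix A.3.

Result 1.1 is the case $\rho=1/2$, $\kappa=q^2/(2\nu)$. For Dunnett's procedure, $\rho$ is the product of the two largest of the numbers $\{n_i/(n_0+n_i)\}^{1/2}$. This gives Result 1.2.

REMARK 5.2. Condition (5.1) always holds when $b\le1$. Thus in these families the procedure is admissible, for every $c$, whenever a false rejection costs at least as much as a false acceptance. This includes Lehmann's choice, in which each test has level $b/(1+b)$, whenever that level is at most $1/2$.

REMARK 5.3. Estimating the variance enlarges the range of admissibility. Tukey's procedure is admissible for every $b$ if and only if $\nu\le q^2$. For three means at familywise level $0.05$, this holds when $\nu=12$, since then $q\approx3.77$. When $\nu=60$ we have $q\approx3.40$, and the threshold is about $2.7$.

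REMARK 5.4. We do not determine $b^*$ for all pairwise comparisons with unequal sample sizes, the setting of Kramer (1956). In that case we prove only (4.4). There $\rho>1/2$, so with known variance $b^*$ is strictly smaller than the balanced value $2$.

## APPENDIX

### A.1. Proof of Theorem 4.1

We begin with an elementary inequality.

LEMMA A.1. *Fix $0<\gamma<1$ and put $\eta=\varepsilon^{3/2}$. For all sufficiently small $\varepsilon>0$,*

$$x^\varepsilon\cosh(\gamma\varepsilon t)\le1-\eta+\eta x\cosh t\qquad\text{for all }0<x\le1,\ t\ge0.$$

PROOF. We use $z^a\le1-a+az$ for $z>0$ and $0<a<1$. Note that $\eta\le\varepsilon$.

Suppose first that $1+t\le\varepsilon^{-1/2}$. Integrating $\tanh s\ge s/(1+s)$ over $[0,t]$ gives $\log\cosh t\ge t^2/\{2(1+t)\}$. Hence

$$\log\cosh(\gamma\varepsilon t)\le\frac{\varepsilon^2t^2}2\le\frac{\eta t^2}{2(1+t)}\le\eta\log\cosh t.$$

The left side of the claimed inequality is therefore at most $(x\cosh t)^\eta\le1-\eta+\eta x\cosh t$.

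Suppose next that $1+t>\varepsilon^{-1/2}$. If $\varepsilon$ is small, then $(\cosh t)^{1-\gamma}\ge1/\eta$ for all such $t$. Convexity of $\log\cosh$ gives $\cosh(\gamma\varepsilon t)\le(\cosh t)^{\gamma\varepsilon}$. The left side is therefore at most

$$(\eta x\cosh t)^\varepsilon\le1-\varepsilon+\varepsilon\eta x\cosh t\le1-\eta+\eta x\cosh t.\qquad\square$$

Assume now that $b(\rho-\kappa)>1+\kappa$, so that $\rho>\kappa\ge0$. After relabeling and changing a sign, we may take $u_1'u_2=\rho$. Put

$$\alpha=\{(1+\rho)/2\}^{1/2},\qquad\beta=\{(1-\rho)/2\}^{1/2}.$$

Let $Y=(Y_1,Y_2)$ be the coordinates of $X$ along the orthonormal vectors $(u_1+u_2)/(2\alpha)$ and $(u_1-u_2)/(2\beta)$. Then $Z_1=\alpha Y_1+\beta Y_2$ and $Z_2=\alpha Y_1-\beta Y_2$. Define

$$G_1(y)=(\alpha y_1+\beta y_2)^2+\kappa|y|^2,\qquad G_2(y)=(\alpha y_1-\beta y_2)^2+\kappa|y|^2.$$

The number $\gamma_*=(\beta^2+\kappa)/\alpha^2$ lies in $(0,1)$ and satisfies

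$$\frac{1+\gamma_*}{1-\gamma_*}=\frac{1+\kappa}{\rho-\kappa}<b.$$

We may therefore fix $\gamma\in(\gamma_*,1)$ with

$$\frac{1+\gamma}{1-\gamma}<b. \tag{A.1}$$

For $0<\varepsilon<1$ define the points

$$A=(0,1),\qquad A_1=(-2\alpha\beta,\ \rho),\qquad B_1=(2\alpha\beta\gamma\varepsilon,\ 1-\varepsilon+\varepsilon\rho).$$

Obtain $A_2$ and $B_2$ from $A_1$ and $B_1$ by changing the sign of the first coordinate. Since $4\alpha^2\beta^2+\rho^2=1$, all five points lie in the closed unit disc. Moreover,

$$G_i(A)=G_i(A_i)=\beta^2+\kappa<G_1(B_1)=G_2(B_2),\qquad i=1,2. \tag{A.2}$$

The equalities follow by substitution. The inequality follows from convexity of $G_1$, because

$$\nabla G_1(A)'(B_1-A)=4\varepsilon\beta^2(\alpha^2\gamma-\beta^2-\kappa)>0.$$

With $\eta=\varepsilon^{3/2}$, define for $\tau\in\mathbb R^2$

$$M_i(\tau)=(1-\eta)\cosh(\tau'A)+\eta\cosh(\tau'A_i)-\cosh(\tau'B_i),\qquad i=1,2.$$

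LEMMA A.2. *For all sufficiently small $\varepsilon>0$:*

(a) $M_1(\tau)+M_2(\tau)\ge0$ *for all $\tau$.*

(b) $M_1(\tau)<bM_2(\tau)$ *if $\tau\ne0$ and $\alpha\tau_1+\beta\tau_2=0$.*

(c) $M_2(\tau)<bM_1(\tau)$ *if $\tau\ne0$ and $\alpha\tau_1-\beta\tau_2=0$.*

PROOF. Put $t=2\alpha\beta|\tau_1|$ and $x=\cosh(\rho\tau_2)/\cosh\tau_2\in(0,1]$. Convexity of $\log\cosh$ gives

$$\cosh\{(1-\varepsilon+\varepsilon\rho)\tau_2\}\le x^\varepsilon\cosh\tau_2.$$

By the addition formula for $\cosh$,

$$\frac{M_1(\tau)+M_2(\tau)}{2\cosh\tau_2}\ge1-\eta+\eta x\cosh t-x^\varepsilon\cosh(\gamma\varepsilon t).$$

Lemma A.1 now gives (a).

For (b) we have $\tau_1=-\beta\tau_2/\alpha$ and $\tau_2\ne0$. Put

$$g_1=(1-\rho)(1+\gamma)\varepsilon,\qquad g_2=(1-\rho)(1-\gamma)\varepsilon,$$

and take $\varepsilon$ small enough that $g_1\le1$. Since $2\beta^2=1-\rho$,

$$\tau'A=\tau'A_1=\tau_2,\qquad\tau'B_i=(1-g_i)\tau_2.$$

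Let $\Delta(g)=\cosh\tau_2-\cosh\{(1-g)\tau_2\}$. Using $\cosh(\tau'A_2)\ge1$, we obtain

$$M_1(\tau)=\Delta(g_1),\qquad M_2(\tau)\ge\Delta(g_2)-\eta\Delta(1).$$

The function $\Delta$ is concave, vanishes at $0$ and is positive on $(0,1]$. So $\Delta(g)/g$ is nonincreasing, and

$$M_1(\tau)-bM_2(\tau)\le\Delta(g_2)\left\{\frac{1+\gamma}{1-\gamma}-b+\frac{b\eta}{g_2}\right\}.$$

The expression in braces does not depend on $\tau$. It is negative for small $\varepsilon$, by (A.1) and because $\eta/g_2\to0$. This proves (b).

Part (c) follows from (b), since $M_2(\tau_1,\tau_2)=M_1(-\tau_1,\tau_2)$. $\square$

PROOF OF THEOREM 4.1. Fix $\varepsilon$ as in Lemma A.2. By (A.2), we can choose $\ell>0$ with

$$\ell^2(\beta^2+\kappa)<c^2<\ell^2G_1(B_1). \tag{A.3}$$

Let $J$ be the indicator of the disc of radius $\zeta$ about the origin of $\mathbb R^2$, where $\zeta>0$ will be small. For $i=1,2$ put

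$$f_i(y)=\sum_{s=\pm1}\bigl\{(1-\eta)J(y-s\ell A)+\eta J(y-s\ell A_i)-J(y-s\ell B_i)\bigr\}.$$

Then

$$\int f_i(y)e^{\tau'y}\,dy=2M_i(\ell\tau)\int J(y)e^{\tau'y}\,dy. \tag{A.4}$$

Take $\tau=EY/\sigma^2$. Then $H_1$ is true if and only if $\alpha\tau_1+\beta\tau_2=0$, and $H_2$ is true if and only if $\alpha\tau_1-\beta\tau_2=0$.

Suppose the variance is unknown, and put $T=S+|Y|^2$. On the set $|y|^2<t$, the density of $(Y,T)$ is a positive function of the parameters times

$$(t-|y|^2)^{\nu/2-1}\exp\{\tau'y-t/(2\sigma^2)\}.$$

Procedure 3.1 rejects $H_i$, $i=1,2$, exactly when $G_i(Y)>\kappa T$. At $T=\nu$ this reads $G_i(Y)>c^2$. Also $\ell^2<\nu$ by (A.3).

Hence, by (A.2) and (A.3), we can choose $\zeta$ so small that the following hold whenever $|T-\nu|<\zeta$:

- $\phi_i=0$ where $f_i(Y)>0$;
- $\phi_i=1$ where $f_i(Y)<0$;
- $T-|Y|^2$ is bounded away from $0$ where $f_i(Y)\ne0$.

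Define

$$\psi_i=\phi_i+\omega f_i(Y)\,(T-|Y|^2)^{1-\nu/2}\,1\{|T-\nu|<\zeta\},\qquad i=1,2.$$

If the variance is known, Procedure 3.1 rejects $H_i$ exactly when $G_i(Y)>c^2$. In that case define instead

$$\psi_i=\phi_i+\omega f_i(Y)e^{|Y|^2/2},\qquad i=1,2,$$

again with $\zeta$ so small that the first two properties hold.

In both cases $0\le\psi_i\le1$ when $\omega>0$ is small enough. Put $\psi_i=\phi_i$ for $i>2$. By (A.4),

$$E(\psi_i-\phi_i)=C(\theta,\sigma)M_i(\ell\tau),\qquad i=1,2,$$

where $C(\theta,\sigma)>0$ is the same for both $i$. The risk of $\psi$ minus the risk of $\phi$ is therefore $C(\theta,\sigma)$ times the following quantity, evaluated at $\ell\tau$:

$$\begin{cases}-b(M_1+M_2),&\text{if }H_1\text{ and }H_2\text{ are both false},\\ M_1-bM_2,&\text{if }H_1\text{ is true and }H_2\text{ is false},\\ M_2-bM_1,&\text{if }H_2\text{ is true and }H_1\text{ is false},\\ M_1+M_2,&\text{if both are true}.\end{cases}$$

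By Lemma A.2, the first is nonpositive and the next two are negative. In the last case $\tau=0$, and $M_1(0)=M_2(0)=0$. Thus $\psi$ is better than $\phi$. $\square$

### A.2. Proofs of Theorem 4.3 and Corollary 4.4

For a procedure $\psi$ write

$$\delta_i=\psi_i-\phi_i,\qquad w_i(\theta,\sigma)=E\delta_i,\qquad W=\sum_iw_i,\qquad p=\frac b{1+b}.$$

The functions $w_i$ are smooth. Since the $\delta_i$ are bounded, we may differentiate under the expectation. By (2.2),

$$\mathcal R(\psi;\theta,\sigma)-\mathcal R(\phi;\theta,\sigma)=(1+b)\Bigl\{\sum_{i\in N(\theta)}w_i-pW\Bigr\}. \tag{A.5}$$

PROOF OF THEOREM 4.3. Suppose that (A.5) is nonpositive everywhere. We show that $\psi=\phi$ almost everywhere.

Let $L$ be the span of the $u_i$, and let $\Pi$ be the orthogonal projection onto $L$. For attainable $N$, put

$$F_N=\{\theta:u_i'\theta=0\text{ for all }i\in N\}.$$

The points with $N(\theta)=N$ are dense in $F_N$, since their complement in $F_N$ is a finite union of proper subspaces. By continuity,

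$$\sum_{i\in N}w_i-pW\le0\qquad\text{for all }\theta\in F_N\text{ and all }\sigma. \tag{A.6}$$

Taking $N=\varnothing$ gives $W\ge0$ everywhere. Now let $\theta\in L^\perp$, which lies in every $F_N$. The full set $N$ gives $(1-p)W\le0$, so $W=0$. The singletons then give $w_i\le0$ for every $i$. Therefore

$$w_i(\theta,\sigma)=0\qquad\text{for all }\theta\in L^\perp,\text{ all }\sigma\text{ and all }i. \tag{A.7}$$

Let $E_0$ denote expectation at $\theta=0$, $\sigma=1$. By (A.7), $E_0\delta_i=0$. Differentiating (A.7) twice along each vector of an orthonormal basis of $L^\perp$ gives

$$E_0\{\delta_i|X-\Pi X|^2\}=0.$$

If the variance is unknown, differentiating (A.7) in $\sigma$ also gives $E_0\{\delta_i(S+|X|^2)\}=0$, and so $E_0\{\delta_i(S+|\Pi X|^2)\}=0$. Thus, whether the variance is known or not,

$$\kappa E_0\{\delta_i|\Pi X|^2\}=-E_0\{\delta_iV\}. \tag{A.8}$$

Fix an attainable $N$ and a vector $v\in F_N$. By (A.6) and (A.7), the function

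$$t\longmapsto E_0\Bigl[e^{tv'X}\sum_i(1\{i\in N\}-p)\delta_i\Bigr]$$

is nonpositive and vanishes at $t=0$. Its second derivative at $0$ is therefore nonpositive:

$$E_0\Bigl[(v'X)^2\sum_i(1\{i\in N\}-p)\delta_i\Bigr]\le0. \tag{A.9}$$

Let $\Lambda$ be as in Definition 4.2. We may assume equality in (4.1). Indeed, the difference between its two sides is a finite sum of matrices $\mu\mu'$ with $\mu$ in the column space of $R$, and we can add unit masses at the corresponding pairs $(\mu,\varnothing)$ without affecting (4.2).

Let $U$ be the matrix with rows $u_i'$. It maps $L$ bijectively onto the column space of $R$, and it satisfies $U\Pi U'=R$ and $Uu_i=r_i$. Write $\mu=Uv$ with $v\in L$. Then $v\in F_N$ for each pair $(\mu,N)$, and (4.1) and (4.2) become

$$\int vv'\,d\Lambda=\Pi,\qquad\int_{\{i\in N\}}vv'\,d\Lambda=\pi(\Pi-u_iu_i').$$

Integrating (A.9) with respect to $\Lambda$ yields

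$$\sum_iE_0\bigl[\delta_i\{\pi(|\Pi X|^2-Z_i^2)-p|\Pi X|^2\}\bigr]\le0.$$

By (4.3), $p-\pi=\pi\kappa$. Dividing by $-\pi$ and using (A.8), we get

$$\sum_iE_0\{\delta_i(Z_i^2-V)\}\ge0.$$

But $\delta_i\le0$ where $Z_i^2>V$, and $\delta_i\ge0$ where $Z_i^2<V$. So every integrand is nonpositive and must vanish almost surely. Since $Z_i^2\ne V$ almost surely, each $\delta_i=0$ almost surely. All distributions in the model have the same null sets, so $\psi$ and $\phi$ have the same risk function. $\square$

PROOF OF COROLLARY 4.4. If $\psi$ is better than $\phi$ for some $b$, then $W\ge0$ everywhere, as shown above. The expression in braces in (A.5) is then nonincreasing in $p$. Hence $\psi$ is also better than $\phi$ for every larger $b$. This shows that a threshold $b^*$ exists. Theorem 4.1 gives the upper bound in (4.4).

For the lower bound, let $\Lambda$ choose $i$ uniformly from $\{1,\dots,m\}$, set $N=\{i\}$, and draw $\mu$ from the normal distribution with mean $0$ and covariance $R-r_ir_i'$. Then (4.1) holds, and (4.2) holds with $\pi=1/m$. Theorem 4.3 therefore applies whenever the value (4.3) is at most $1/m$, that is, whenever $b(m-1-\kappa)\le1+\kappa$. $\square$

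### A.3. Proof of Theorem 5.1

Necessity is Theorem 4.1. With $\pi$ as in (4.3), condition (5.1) is equivalent to

$$\pi(1+\rho)\le1. \tag{A.10}$$

By Theorem 4.3, it remains to show that $R$ is $\pi$-decomposable for every $\pi\in(0,1)$ satisfying (A.10). Below, $e_j$ denotes the $j$th coordinate vector.

**Balanced pairwise comparisons.** It suffices to treat $\pi=2/3$. If the $i$th comparison is between means $g$ and $h$, put $a_i=(e_g-e_h)/\sqrt2\in\mathbb R^k$. Let $D$ be the matrix with rows $a_i'$. Then $R=DD'$ and $r_i=Da_i$.

Choose $t\in(0,1)$ with $t(1-t)=1/6$. Let $\xi_1,\dots,\xi_k$ be independent, each equal to $\{(1-t)/t\}^{1/2}$ with probability $t$ and to $-\{t/(1-t)\}^{1/2}$ otherwise. They have mean $0$ and variance $1$. For $g\ne h$,

$$P(\xi_g=\xi_h)=1-2t(1-t)=\tfrac23,$$

$$E[\xi_g^2;\ \xi_g=\xi_h]=E[\xi_g\xi_h;\ \xi_g=\xi_h]=2t(1-t)=\tfrac13.$$

Together with independence, these give

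$$E[\xi\xi';\ a_i'\xi=0]=\tfrac23(I-a_ia_i').$$

Let $\Lambda$ be the joint law of $\mu=D\xi$ and $N=\{i:\mu_i=0\}$. This $N$ is attainable, and $E\mu\mu'=R$. Multiplying the last display by $D$ on the left and $D'$ on the right gives (4.2) with $\pi=2/3$.

**Product correlations.** The matrix $R$ is nonsingular, so every $N$ is attainable. Put

$$q_j=\pi(1-\lambda_j^2),\qquad h_j=\frac{\lambda_j^2q_j}{1-q_j},\qquad s_{ij}=q_j-q_ih_j\quad(i\ne j).$$

We have $s_{ij}\ge0$, because $q_i\lambda_j^2\le\pi\lambda_j^2\le1-q_j$. We take $\Lambda$ to be the sum of two measures.

The first is a probability measure. Place each $j$ in $N$ independently with probability $q_j$, and put

$$\mu_j=\frac{\lambda_j\,1\{j\notin N\}}{1-q_j}.$$

The $\mu_j$ are independent, with means $\lambda_j$ and variances $h_j$.

The second is a sum over $j$. Its $j$th term is the image of Lebesgue measure on $0<t<\max_{i\ne j}s_{ij}$ under the map

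$$t\longmapsto\bigl(e_j,\ \{i\ne j:s_{ij}>t\}\bigr).$$

Both sides of (4.2) have zero $i$th row and column. For $j,l\ne i$, the $(j,l)$ entry on the left is

$$q_i\lambda_j\lambda_l+(q_ih_j+s_{ij})1\{j=l\}=\pi\bigl[(1-\lambda_i^2)\lambda_j\lambda_l+(1-\lambda_j^2)1\{j=l\}\bigr].$$

This equals $\pi(\rho_{jl}-\rho_{ij}\rho_{il})$, so (4.2) holds.

The matrix $\int\mu\mu'\,d\Lambda$ has the same off-diagonal entries as $R$. Its $j$th diagonal entry is $\lambda_j^2+h_j+\max_{i\ne j}s_{ij}$. So (4.1) holds provided that, for all $i\ne j$,

$$q_j+(1-q_i)h_j\le1-\lambda_j^2=q_j/\pi.$$

This inequality is equivalent to

$$\pi\lambda_j^2(1-q_i)\le(1-\pi)(1-q_j).$$

Substituting $1-q_j=1-\pi+\pi\lambda_j^2$, and likewise for $i$, reduces it to $\pi^2\lambda_i^2\lambda_j^2\le(1-\pi)^2$. This follows from (A.10).

**Tree correlations.** After changes of sign, all edge values lie in $[0,1)$. The matrix $R$ is nonsingular, since it is the covariance of a Gaussian autoregression along the tree with positive innovation variances.

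We use the percolation representation of tree correlations, familiar from Fortuin and Kasteleyn (1972). Retain each edge independently, with probability equal to its value. For each vertex set $C$, give the indicator vector $\mu=1_C$ mass equal to the probability that $C$ is a connected component of the retained graph. Then $\int\mu_j\mu_l\,d\Lambda$ is the probability that $j$ and $l$ are connected, which is $\rho_{jl}$. Thus (4.1) holds with equality.

Given $C$, place each $i\notin C$ in $N$ independently with probability

$$\pi(1+\rho_{is}\rho_{is'}).$$

Here $s$ is the vertex of $C$ nearest to $i$, and $s'$ is the neighbor of $s$ on the path to $i$. By (A.10), this probability is at most $1$.

To verify (4.2), fix $i,j,l$. Let $o$ be the vertex nearest to $i$ on the path from $j$ to $l$, and let $i=s_0,s_1,\dots,s_n=o$ be the path from $i$ to $o$. For $1\le h\le n$, consider the event that $j$ and $l$ lie in one component and that $s_h$ is the vertex of that component nearest to $i$. Its probability is

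$$\rho_{jl}\,\rho_{s_ho}\,(1-\rho_{s_{h-1}s_h}).$$

Put $F_h=\rho_{s_ho}(1-\rho_{is_h}^2)$, so that $F_0=0$. Since correlations multiply along paths,

$$\rho_{s_ho}(1-\rho_{s_{h-1}s_h})(1+\rho_{is_h}\rho_{is_{h-1}})=F_h-F_{h-1}.$$

Summing over $h$ gives

$$\int_{\{i\in N\}}\mu_j\mu_l\,d\Lambda=\pi\rho_{jl}(1-\rho_{io}^2)=\pi(\rho_{jl}-\rho_{ij}\rho_{il}).$$

This is (4.2). When $n=0$ the sum is empty and both sides vanish.

**Negative equal correlations.** It suffices to treat $\pi=1/(1+\rho)$. Give mass $\rho$ to each vector $e_j-e_l$ with $j<l$, and mass $1-(m-1)\rho$ to each vector $e_j$. In each case take $N=\{i:\mu_i=0\}$.

If $R$ is singular, the second mass is zero and the vectors $e_j-e_l$ lie in its column space. So all pairs $(\mu,N)$ with positive mass are allowed by Definition 4.2.

The total second moment matrix is $R$. On indices other than $i$, the integral in (4.2) has diagonal entries $1-\rho$ and off-diagonal entries $-\rho$. The corresponding entries of $R-r_ir_i'$ are $1-\rho^2$ and $-\rho(1+\rho)$. Both matrices have zero $i$th row and column. Hence (4.2) holds, and the proof is complete. $\square$
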